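# Fisher–KPP fronts with fast diffusion: exact asymptotics in the whole fast range and a sharp extinction threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-time behaviour of $u_t=\Delta_pu^m+f(u)$ in $\mathbb R^N$, with a KPP reaction, for all $\gamma:=1-m(p-1)\in(0,1)$ and without symmetry assumptions. For $\gamma<p/N$, solutions converge in relative error to an explicit profile that does not depend on the datum. This proves a formula derived formally by King and McCabe. For $\gamma=p/N$, a case left open by Audrito and Vázquez, every nontrivial solution spreads, and the front lies at an explicit multiple of $t^{-1/p}e^{t/N}$. For $\gamma>p/N$, a sharp threshold separates finite-time extinction from spreading, and spreading fronts lie at $(C+o(1))e^{(1-\gamma)t/(N-p)}$.

## 1. Introduction

We consider
$$u_t=\Delta_pu^m+f(u)\quad\text{in }\mathbb R^N\times(0,\infty),\qquad u(\cdot,0)=u_0,\quad 0\le u_0\le1,\quad u_0\not\equiv0. \tag{1.1}$$
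Here $\Delta_pv=\operatorname{div}(|\nabla v|^{p-2}\nabla v)$, $m>0$, $p>1$, and
$$\gamma:=1-m(p-1)\in(0,1),\qquad \beta:=p/\gamma,\qquad p':=p/(p-1).$$
This includes the fast diffusion equation ($p=2$, $m<1$) and the singular $p$-Laplacian ($m=1$, $p<2$). We assume
$$f\in C^2[0,1],\quad f(0)=f(1)=0,\quad f>0\text{ on }(0,1),\quad f(s)/s\text{ nonincreasing},\quad f'(0)=1 .$$
The last condition is a normalization. It follows that $f'\le 1$ and $s-C_fs^2\le f(s)\le s$.

### 1.1. Previous results

For linear diffusion, the position of the front is known very precisely from the work of Bramson [Br]. Du, Gárriz and Quirós [DGQ] obtained the analogue for slow diffusion ($\gamma<0$, $p\ge2$). Much less is known for fast diffusion.

King and McCabe [KM] studied $p=2$, $f=u(1-u)$ by formal asymptotics. For $m>(N-2)_+/N$ they predicted an explicit, exponentially expanding profile with a universal constant (see [AV, §2.1]). They also studied smaller $m$ formally.

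The best rigorous results I know are due to Audrito and Vázquez [AV], and they require $\gamma<p/N$. For concave $f$, the level sets lie at $|x|=e^{(\gamma/p+o(1))t}$. For $f=u(1-u)$, they lie between two constant multiples of $e^{\gamma t/p}$. Alfaro and Giletti [AG1, AG2] estimate level sets for $N=1$, $p=2$, allowing heavy initial tails and Allee effects.

The remaining ranges are posed as open problems in [AV, §9]. For $\gamma=p/N$, the lower bound on propagation is left open there. For $\gamma>p/N$, it is observed that small solutions vanish in finite time provided that this holds for the pure diffusion equation, as it does for $p=2$.

Related results for linear nonlocal diffusion are in [CR, RT, Hu]. Sharp thresholds for semilinear ignition and bistable equations are in [Z, DM, P].

### 1.2. New results

Let $F:[0,\infty)\to[0,1)$ be the inverse of $u\mapsto u\exp\int_0^u\big(\frac1{f(s)}-\frac1s\big)ds$. Then
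$$F\in C^2,\qquad F'>0,\qquad F'(0)=1,\qquad zF'(z)=f(F(z)),$$
and $F(z)/z$ is nonincreasing. For $f=u(1-u)$ we have $F(z)=z/(1+z)$.

If $\gamma\ge p/N$, then $p<N$. Define
$$\phi(x)=\begin{cases}(1+|x|)^{-\beta},&\gamma<p/N,\\ (1+|x|)^{-N}\,(\ln(e+|x|))^{-N/p},&\gamma=p/N,\\ (1+|x|)^{-\mu},\quad \mu:=\dfrac{N-p}{1-\gamma},&\gamma>p/N.\end{cases}$$
We say that $u$ **spreads with amplitude** $A\in(0,\infty)$ if
$$\lim_{t\to\infty}\ \sup_{x\in\mathbb R^N}\left|\frac{u(x,t)}{F(Ae^t\phi(x))}-1\right|=0. \tag{1.2}$$

**Theorem 1.** Let $\gamma\le p/N$ and $u_0=o(\phi)$ as $|x|\to\infty$. Then $u$ spreads with amplitude $A=\kappa^{1/\gamma}$, where
$$\kappa=(m\beta)^{p-1}(\beta-N)\ \text{ if }\gamma<p/N,\qquad \kappa=(mN)^{p-1}\frac{N-p}{p}\ \text{ if }\gamma=p/N.$$

**Theorem 2.** Let $\gamma>p/N$, let $u_0$ have compact support, and put $\kappa_0=(m\beta)^{p-1}(N-\beta)>0$. Exactly one of the following holds.

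1. *Extinction:* $u\equiv0$ after a finite time.
2. *Confinement:* $u>0$ for all $t>0$, and $\kappa_0^{1/\gamma}\le\sup_x|x|^\beta u(x,t)\le C$ for all $t$.
3. *Spreading:* (1.2) holds for some $A=A(u_0)\in(0,\infty)$.

**Theorem 3.** In the setting of Theorem 2, let $u^L$ be the solution with datum $u_0(x/L)$. There is $L_*\in(0,\infty)$ such that $u^L$ becomes extinct for $L<L_*$, is confined for $L=L_*$, and spreads for $L>L_*$.

Varying $L$ is equivalent to fixing the datum and multiplying the diffusion term by $L^{-p}$. So each datum has exactly one critical diffusivity.

The position of the front follows directly from (1.2).

**Corollary 4.** Suppose that $u$ spreads. Let $\omega\in(0,1)$ and $z_\omega=F^{-1}(\omega)$. Uniformly on $\{u(\cdot,t)=\omega\}$, as $t\to\infty$,
$$|x|=(1+o(1))\times\begin{cases}\kappa^{1/p}\,z_\omega^{-\gamma/p}\;e^{\gamma t/p},&\gamma<p/N,\\ (N\kappa)^{1/p}\,z_\omega^{-1/N}\;t^{-1/p}e^{t/N},&\gamma=p/N,\\ (A/z_\omega)^{1/\mu}\;e^{(1-\gamma)t/(N-p)},&\gamma>p/N.\end{cases}$$

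For $p=2$ and $\gamma<2/N$, Theorem 1 gives the King–McCabe formula. A Bramson-type correction to $\ln|x|$, namely $-\frac1p\ln t$, appears exactly at the critical exponent. Beyond that exponent, faster diffusion makes the invasion slower. For $p=2$ and $N\ge3$, the exponential rate is
$$\min\Big\{\frac{1-m}2,\ \frac m{N-2}\Big\}.$$

To my knowledge, none of the three theorems has been proved before, even for $p=2$ and $f=u(1-u)$. I claim no priority for the $p=2$ formulas at the formal level. Two questions are not treated: the finer behaviour of the threshold solution, and data without compact support when $\gamma>p/N$.

### 1.3. Method

Section 2 reduces (1.2) to sharp bounds on the tail, which we obtain from barriers for $w_t=\Delta_pw^m+w$. For $\gamma\le p/N$, one family of barriers with a moving core suffices (Section 3). For $\gamma>p/N$, the amplitude is selected far ahead of the front, and a Hopf-type lemma at infinity shows that it converges (Section 4). The threshold is sharp because excess height can be repeatedly exchanged for excess width (Section 5).

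Several ingredients adapt known ideas:

- composing a tail with the reaction ODE [HR, AG1];
- time monotonicity from scaling [BC];
- reflection [J] and squeezing [Ch];
- viewing a dilation as a stronger reaction [Z].

The critical tail for pure diffusion appears in [K, GPV] for $p=2$, and formally in [AV] for general $p$.

## 2. Tools

Write
$$\mathcal Dw=\Delta_pw^m,\qquad \mathcal Lw=w_t-\mathcal Dw-w,\qquad \mathcal Nw=w_t-\mathcal Dw-f(w).$$
The operator $\mathcal D$ is homogeneous of degree $1-\gamma$. The scaling $w\mapsto\Lambda^\beta w(\Lambda x,t)$ commutes with $\mathcal D$ and $\mathcal L$. For $a>0$,
$$\mathcal D|x|^{-a}=(am)^{p-1}\big(a(1-\gamma)+p-N\big)|x|^{-a(1-\gamma)-p}. \tag{2.1}$$
If $\mathcal Nu=0$, then
$$z=\lambda(t)\,u(x/k,s(t)),\quad s'=k^{-p}\lambda^{-\gamma}\quad\Longrightarrow\quad \mathcal Nz=\lambda'u+k^{-p}\lambda^{1-\gamma}f(u)-f(\lambda u). \tag{2.2}$$

### 2.1. Solutions and comparison

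Let $\Omega$ be $\mathbb R^N$ or a smooth open set. A locally bounded $v\ge0$ is *regular* on $\Omega\times(t_0,t_1)$ if $v\in C([t_0,t_1];L^1_{loc}(\overline\Omega))$ and $v_t,\ |\nabla v^m|^p,\ \mathcal Dv\in L^1_{loc}(\overline\Omega\times(t_0,t_1])$.

A *solution* of (1.1) is a regular $u\in C([0,\infty);L^1(\mathbb R^N))$ with $u(0)=u_0$ such that:

- $0\le u\le1$ and $\mathcal Nu=0$ a.e.;
- $u_t\in L^1(\mathbb R^N\times(\tau,T))$ for $0<\tau<T$;
- $u\to0$ as $|x|\to\infty$, uniformly for bounded $t$.

A *barrier* is a positive function $w$ such that $w$ and $|\nabla w^m|^{p-2}\nabla w^m$ are locally Lipschitz, and $|w_t|\le Cw$ on compact time intervals.

**Lemma 2.1.** (a) Let $v,w$ be regular, with $v\le w$ on $\partial\Omega$. Suppose that $v\le 1$, that $v\in C([t_0,t_1];L^1(\Omega))$, and that $v\to0$ at infinity uniformly in $t$. Suppose that $(v_t-w_t)1_{\{v>w\}}$ is integrable on $\Omega\times(\tau,t_1)$ for each $\tau>t_0$. If $\mathcal Nv\le\mathcal Nw$ a.e. on $\{v>w\}$, then
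$$\int_\Omega(v-w)_+(t)\le e^{t-t_0}\int_\Omega(v-w)_+(t_0).$$

(b) Let $v,w$ be regular and independent of $t$, with $v\le w$ on $\partial\Omega$ and $v\to0$ at infinity. If $\mathcal Dv>\mathcal Dw$ a.e. on $\{v>w\}$, then $v\le w$.

*Proof.* Let $S_\varepsilon(s)=\min\{1,(s/\varepsilon-1)_+\}$. The function $S_\varepsilon(v^m-w^m)$ is bounded, has bounded support, and vanishes on $\partial\Omega$. Monotonicity of $\xi\mapsto|\xi|^{p-2}\xi$ gives
$$\int_\Omega(\mathcal Dv-\mathcal Dw)\,S_\varepsilon(v^m-w^m)\le0.$$
This proves (b). For (a), use $f'\le1$, let $\varepsilon\to0$, and apply Gronwall's lemma. ∎

The hypothesis on $v_t-w_t$ is automatic when each of $v,w$ is a barrier or a rescaled solution. Nothing needs checking where $w\ge1$, and $\mathcal Nw\ge\mathcal Lw$ elsewhere. So a barrier with $\mathcal Lw\ge0$ on $\{w<1\}$ is a supersolution.

**Proposition 2.2.** If $u_0\in L^1$ and $0\le u_0\le\min\{1,C|x|^{-\beta}\}$, then (1.1) has a unique solution. Moreover,
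$$t\mapsto(e^{\gamma t}-1)^{-1/\gamma}\,u(x,t)\quad\text{is nonincreasing.} \tag{2.3}$$

The proof is in the Appendix. The proposition covers all data in Theorems 1–3.

By (2.3), for almost every $t$ the function $u(\cdot,t)$ is regular and satisfies
$$\mathcal Du\le\Big(\frac1{e^{\gamma t}-1}+C_fu\Big)u. \tag{2.4}$$
We call such times *good*. We use two classical results.

**(H) Weak Harnack inequality** [T]. Let $V\ge0$ be a bounded weak supersolution of $-\Delta_pV+KV^{p-1}=0$ in $\mathbb R^N$. Then $\|V\|_{L^q(B_R)}\le C(N,p,K,R)\operatorname{ess\,inf}_{B_R}V$ for some $q=q(N,p)>0$.

**(C) Hölder continuity** ([DB, Chapters III–IV]; [LSU] for $p=2$). Consider $u_t=\operatorname{div}(a|\nabla u|^{p-2}\nabla u)+g$, where $a>0$ and $a,1/a,g$ are bounded and measurable. Bounded weak solutions are locally Hölder continuous. The estimates depend only on $N$, $p$, these bounds, and the distance to the parabolic boundary.

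Since $u\le(u^m)^{p-1}$, inequality (2.4) shows that (H) applies to $V=u^m(\cdot,t)$ at good times, with $K$ uniform for $t\ge1$. Let
$$T^*=\sup\{t:u(\cdot,t)\not\equiv0\}\in(0,\infty].$$
By (2.3) and (H), $u$ is locally bounded away from zero on $\mathbb R^N\times(0,T^*)$. By (C), it is continuous there.

**Lemma 2.3.** For each $\delta>0$ there is $\eta>0$, independent of the solution, with the following property. If $T\ge2$ and $|\{u>\delta\}\cap\{T-2<t<T\}|\le\eta$, then $u(\cdot,T)\le2\delta$.

*Proof.* We use De Giorgi's iteration. Put $t_j=T-1-2^{-j}$, $v_j=(u-2\delta+2^{-j}\delta)_+$ and $E_j=|\{v_j>0\}\cap\{t_j<t<T\}|$. Testing the equation with $v_j$ times a cutoff in $t$ gives
$$\sup_{t_{j+1}<t<T}\int v_j^2+\int_{t_{j+1}}^T\!\int|\nabla v_j|^p\le C_\delta2^jE_j.$$
The Sobolev inequality $\iint v^{p(N+2)/N}\le C\big(\sup_t\int v^2\big)^{p/N}\iint|\nabla v|^p$ then gives $E_{j+1}\le C_\delta C^jE_j^{1+p/N}$. Hence $E_j\to0$ if $E_0$ is small. ∎

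### 2.2. From the tail to the front

For a barrier $w$, put
$$Q[w]=|\mathcal Dw|+w^{1-\gamma}|\nabla\ln w|^p.$$
Let $P\in C^2[0,\infty)$ be nondecreasing, with $P(0)=0$ and $P'(0)=1$. Suppose that $H(z)=[(P(z)/z)^{m-1}P'(z)]^{p-1}$ is $C^1$. The flux of $P(w)$ equals $H(w)$ times the flux of $w$, so
$$\mathcal DP(w)=H(w)\mathcal Dw+m^{p-1}H'(w)\,w^{2-\gamma}|\nabla\ln w|^p.$$
Since $H(0)=P'(0)$, we obtain, for $w$ in any bounded range on which $P\le 1$,
$$\mathcal NP(w)=P'(w)\mathcal Lw+\big[wP'(w)-f(P(w))\big]+E,\qquad |E|\le C\,w\,Q[w]. \tag{2.5}$$
The constant depends only on $P$, $m$, $p$ and the range.

For $M\ge1$, fix a smooth concave $\chi$ such that $\chi(z)=z$ on $[0,M]$, $\chi$ is constant on $[2M,\infty)$, and $(\chi')^{p-1}\in C^1$. Put $F_M=F\circ\chi$. Then
$$F(\min\{M,z\})\le F_M(z)\le z.$$

**Lemma 2.4.** There is $C_M$ such that $\mathcal NF_M(w)\le0$ for every barrier $w$ satisfying
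$$C_MQ[w]\le\min\{1,\,-\mathcal Lw/w\}\quad\text{on }\{w\le2M\}.$$

*Proof.* Where $w>2M$, the function $F_M(w)$ is a constant in $(0,1)$, hence a subsolution. Elsewhere let $\theta=w\chi'(w)/\chi(w)\in[0,1]$. For $P=F_M$, the first two terms of (2.5) add up to
$$-f(P(w))\big[\theta\,(-\mathcal Lw/w)+1-\theta\big]\le-f(P(w))\,C_MQ[w].$$
Since $f(P(z))\ge c_Mz$ on $[0,2M]$, this absorbs $E$ if $C_M$ is large. ∎

**Proposition 2.5.** The following two conditions imply (1.2).

- **(L)** For all $a<A$ and $M\ge1$, we have $u\ge F(\min\{M,ae^t\phi\})$ on $\mathbb R^N$ for all large $t$.
- **(U)** For all $a>A$ there are $R,T$ such that $u\le ae^t\phi$ for $|x|\ge R$ and $t\ge T$.

*Proof.* Write $z=Ae^t\phi(x)$. By (L), $u/F(z)\ge\min\{F(M),a/A\}$ for large $t$. This gives the lower half of (1.2).

Fix $\varepsilon,\delta\in(0,1)$. Where $z\ge1/\delta$, we have $u/F(z)\le1/F(1/\delta)$. On $\{z\le1/\delta\}$, $|x|$ tends to infinity with $t$. So where $z\le\delta$, (U) gives $u/F(z)\le(1+\varepsilon)\delta/F(\delta)$ for large $t$. It remains to treat points $(x_0,t_0)$ with $z_0:=z(x_0,t_0)\in[\delta,1/\delta]$.

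Let $P(s)=(1+\varepsilon)F(s/(1+\varepsilon))$. It reaches $1$ at a finite point $M_\varepsilon$. Since $f(s)/s$ is nonincreasing, $sP'\ge f(P)$ on $[0,M_\varepsilon]$. Choose $S$ so that $P((1+2\varepsilon)s)\ge(1+\varepsilon)s$ for $s\le e^{-S}/\delta$. On $B_R(x_0)\times[t_0-S,t_0]$, set
$$w=(1+2\varepsilon)z_0e^{-S}\,e^{(1+\varepsilon/S)(t-t_0+S)}\big(1+K|x-x_0|^{p'}/R^{p'}\big)^{1/m}.$$
Choose $K$, independent of $z_0$ and $R$, so that $w\ge M_\varepsilon$ on the lateral boundary.

We have $Q[w]\le CR^{-p}$ and $\mathcal Lw\ge\varepsilon w/S-CR^{-p}$. By (2.5), $\mathcal NP(w)\ge0$ on $\{w\le M_\varepsilon\}$ for a large $R=R(\varepsilon,\delta)$.

For large $t_0$, (U) gives $u\le(1+\varepsilon)e^{-S}z_0\le P(w)$ on $B_R(x_0)$ at time $t_0-S$. Comparison yields
$$u(x_0,t_0)\le P\big((1+2\varepsilon)e^\varepsilon z_0\big)\le(1+2\varepsilon)e^\varepsilon F(z_0).$$
Now let $\varepsilon,\delta\to0$. ∎

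## 3. Proof of Theorem 1

### 3.1. Barriers with a moving core

For $\rho\ge e$, let $h(\rho)=\rho^{-\beta}$ if $\gamma<p/N$, and $h(\rho)=\rho^{-N}(\ln\rho)^{-1/\gamma}$ if $\gamma=p/N$. Define
$$J=\rho^{N-1}|(h^m)'|^{p-1},\qquad k=-\rho^{1-N}J'/h,\qquad j=N\rho^{-N}J/h.$$
In the two cases, respectively,
$$J=(m\beta)^{p-1}\rho^{N-\beta},\qquad J=(mN)^{p-1}(\ln\rho)^{1-1/\gamma}\Big(1+\frac1{p\ln\rho}\Big)^{p-1}.$$
In both cases $k(\rho)\to\kappa$ as $\rho\to\infty$, and
$$|k|+j\le Ch^{-\gamma}\rho^{-p}\le C\ln\rho,\qquad \beta\le-\rho h'/h\le C,\qquad h\ge\rho^{-2\beta}. \tag{3.1}$$
Fix $C_1$ with $|k|+j\le\frac12\beta C_1\ln\rho$.

Given $G(t)>0$, let $R(t)\ge e$ solve
$$R'=C_1G^{-\gamma}R\ln R. \tag{3.2}$$
If $G^{-\gamma}$ is integrable, then $R$ is bounded. Set
$$\rho=\big(|x|^{p'}\pm R(t)^{p'}\big)^{1/p'},\qquad w=G(t)h(\rho).$$

**Lemma 3.1.** For each $\varepsilon>0$ there is $\rho_\varepsilon\ge e$, independent of $G$ and $R$, such that on $\{\rho\ge\rho_\varepsilon\}$:
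$$\frac{\mathcal Lw}w\le\frac{G'}G-1-(\kappa-\varepsilon)G^{-\gamma}\quad\text{for the sign }+,$$
$$\frac{\mathcal Lw}w\ge\frac{G'}G-1-(\kappa+\varepsilon)G^{-\gamma}\quad\text{for the sign }-.$$
For the sign $+$ we also have $Q[w]\le Cw^{1-\gamma}\rho^{-p}$.

*Proof.* Put $b=\pm(R/\rho)^{p'}$. Then
$$|\nabla\rho|^{p-2}\nabla\rho=x/\rho,\qquad x\cdot\nabla\rho=(1-b)\rho,\qquad \rho_t=b\rho R'/R.$$
Hence
$$\mathcal Dh(\rho)=-\operatorname{div}(J\rho^{-N}x)=\big[k-b(k+j)\big]h. \tag{3.3}$$
It follows that
$$\frac{\mathcal Lw}w=\frac{G'}G-1-kG^{-\gamma}-b\,\Xi,\qquad \Xi=-\frac{\rho h'}h\,\frac{R'}R-(k+j)G^{-\gamma}.$$
If $\rho\le R^2$, then $\Xi\ge0$ by (3.1) and (3.2). If $\rho\ge R^2$, then $|b|\le\rho^{-p'/2}$. In either case
$$|b|\,\Xi\ge-CG^{-\gamma}\rho^{-p'/2}\ln\rho.$$
Since $k\to\kappa$, the two inequalities follow.

For the sign $+$ we have $0\le b\le1$ and $|\nabla\rho|\le1$. The bound on $Q$ then follows from (3.1) and (3.3). ∎

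### 3.2. The upper bound (U)

Take the sign $-$ and
$$G^\gamma=(\kappa+2\varepsilon)e^{\gamma t}-(\kappa+\varepsilon).$$
Then $\mathcal Lw\ge0$ on $\{\rho\ge\rho_\varepsilon\}$.

Write $h(\rho)=\tilde h(\rho^{p'})$, and extend $\tilde h$ from $[\rho_\varepsilon^{p'},\infty)$ smoothly to $\mathbb R$ with $\tilde h'<0$. Then $w=G\,\tilde h(|x|^{p'}-R^{p'})$ is a barrier on all of $\mathbb R^N$. Choose $\Lambda$ with $\Lambda^\beta G(0)h(\rho_\varepsilon)\ge1$, and put $w_\Lambda=\Lambda^\beta w(\Lambda x,t)$. Then $\mathcal Lw_\Lambda\ge0$ wherever $w_\Lambda<1$.

Where $w_\Lambda(x,0)<1$, we have $|x|\ge R(0)/\Lambda$ and $w_\Lambda(x,0)\ge G(0)\Lambda^\beta h(\Lambda|x|)$. Since $\Lambda^\beta h(\Lambda|x|)/\phi(x)\to1$ at infinity and $u_0=o(\phi)$, a large $R(0)$ gives $w_\Lambda(\cdot,0)\ge u_0$. Therefore $u\le w_\Lambda$.

As $R$ is bounded, we obtain
$$u\le(1+o(1))(\kappa+2\varepsilon)^{1/\gamma}e^t\phi\quad\text{as }|x|\to\infty,$$
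uniformly in $t$. This proves (U) with $A=\kappa^{1/\gamma}$.

### 3.3. The lower bound (L)

Fix $\varepsilon\in(0,\kappa)$, $M\ge1$, and a good time $t_1<\min\{\varepsilon,T^*\}$. By (2.4), $\mathcal Du\le K_1u$ at time $t_1$, for some $K_1$.

Choose $r_0\ge\rho_\varepsilon$ such that $k\ge\kappa/2$ on $[r_0,\infty)$. For small $c>0$ we have $ch(r_0)\le\min_{\overline B_{r_0}}u(\cdot,t_1)$ and
$$\mathcal D\big(ch(|x|)\big)=c^{1-\gamma}kh\ge K_1\,ch\qquad(|x|>r_0).$$
Lemma 2.1(b) gives
$$u(x,t_1)\ge c\,h(\max\{|x|,r_0\}). \tag{3.4}$$

Take the sign $+$, and define $G$ by
$$G(t_1)=c,\qquad G'/G=1+(\kappa-\varepsilon)G^{-\gamma}-\varepsilon e^{-\gamma t/4}.$$
The function $g=e^{-\gamma t}G^\gamma$ solves $g'=\gamma(\kappa-\varepsilon)e^{-\gamma t}-\gamma\varepsilon e^{-\gamma t/4}g$. Hence
$$g(t)\ge e^{-4\varepsilon}\big[g(t_1)+(\kappa-\varepsilon)(e^{-\gamma t_1}-e^{-\gamma t})\big]. \tag{3.5}$$
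In particular $G\ge c'e^t$ for some $c'>0$. Note that $G$ does not depend on $R(t_1)$.

Let $R(t_1)\ge r_0$. Then $w\le u$ at time $t_1$ by (3.4), and $-\mathcal Lw/w\ge\varepsilon e^{-\gamma t/4}$ by Lemma 3.1. On $\{w\le2M\}$ we have $\rho^{-2\beta}\le h(\rho)\le Ce^{-t}$. Since also $\rho\ge R(t_1)$,
$$Q[w]\le C\rho^{-p}\le CR(t_1)^{-p/2}e^{-\gamma t/4},$$
with $C$ independent of $R(t_1)$.

For large $R(t_1)$, Lemma 2.4 applies. Thus $u\ge F_M(w)\ge F(\min\{M,w\})$ for all $t\ge t_1$.

Because $R$ is bounded, $h(\rho)/\phi(x)\to1$ as $|x|\to\infty$, uniformly in $t$. Also $w\to\infty$ locally uniformly as $t\to\infty$. By (3.5), $\liminf_{t\to\infty} g\ge e^{-5\varepsilon}(\kappa-\varepsilon)$. Since $\varepsilon$ is arbitrary, (L) holds with $A=\kappa^{1/\gamma}$. Proposition 2.5 completes the proof. ∎

**Remark.** Suppose only that $u_0=O(\phi)$, which is the class considered or proposed in [AV]. Then (L) is unchanged, and §3.2 with a large $G(0)$ gives (U) with a larger constant. So the level sets stay within constant multiples of the radii in Corollary 4.

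## 4. Proof of Theorem 2

From now on $\gamma>p/N$, so that $\beta<N<\mu$. Let $\operatorname{supp}u_0\subset\overline B_{R_0}$. Put
$$\nu=m\mu=\frac{N-p}{p-1},\qquad \sigma=\frac{\mu-N}{\nu}>0,\qquad y=|x|^{-\nu}.$$
Note that $\gamma\mu-p=\mu-N$. If $v^m=Z(y)$ with $Z_y>0$, then
$$\mathcal Dv=(p-1)\nu^p\,y^{1+N/\nu}\,Z_y^{p-2}Z_{yy}. \tag{4.1}$$

**Lemma 4.1.**

(a) $u(x,t)\ge u(x',t)$ whenever $|x'|\ge|x|+2R_0$.

(b) $u\le R_0^\mu e^t|x|^{-\mu}$.

(c) If $\sup_x|x|^\beta u(x,t_0)<\kappa_0^{1/\gamma}$ for some $t_0\ge0$, then $u$ becomes extinct.

*Proof.* (a) The hyperplane bisecting the segment $[x,x']$ lies at distance
$$\frac{|x'|^2-|x|^2}{2|x'-x|}\ge R_0$$
from the origin. So $u_0$ vanishes on the half-space containing $x'$. Compare $u$ with its reflection on that half-space.

(b), (c) By (2.1), $\mathcal Lw=0$ for $x\ne0$ when $w=R_0^\mu e^t|x|^{-\mu}$. The same holds for $w=G(t)|x|^{-\beta}$ with
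$$G^\gamma=\kappa_0-(\kappa_0-G(t_0)^\gamma)e^{\gamma(t-t_0)}.$$
Compare outside a small ball on which $w\ge1$. In (c), $G$ reaches zero in finite time. ∎

### 4.1. A criterion for invasion

Define $\psi=|x|^{-\mu}$ for $|x|\ge1$, and $\psi^m=1+\frac\nu{p'}(1-|x|^{p'})$ for $|x|\le1$. Then $\psi$ is a barrier, and
$$\psi\le\min\{\psi(0),|x|^{-\mu}\},\qquad \mathcal D\psi=-N\nu^{p-1}1_{B_1},\qquad Q[\psi]\le C\psi^{N/\mu}.$$

**Lemma 4.2.** For $\varepsilon\in(0,1)$ and $M\ge1$ there is $K=K(\varepsilon,M)$ with the following property. If $u(x,T)\ge G_0\psi(x/R)$ and $G_0^\gamma R^p\ge K$, then
$$u(x,t)\ge F\big(\min\{M,(1-\varepsilon)G_0e^{t-T}\psi(x/R)\}\big)\qquad(t\ge T).$$

*Proof.* Let $w=G(t)\psi(x/R)$ and $C_0=N\nu^{p-1}$. Then
$$|\mathcal Dw|\le C_0R^{-p}G^{-\gamma}w,\qquad Q[w]\le CR^{-p}G^{1-\gamma}\psi^{N/\mu}.$$
On $\{w\le2M\}$ we have $\psi\le\min\{\psi(0),2M/G\}$. Hence, on that set,
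$$C_MQ[w]\le C'R^{-p}q(G),\qquad q(G):=\min\{G^{1-\gamma},G^{-p/\mu}\}\le1.$$

Define $G$ by $G(T)=G_0$ and $G'/G=1-d(G)$, where
$$d(G)=R^{-p}\big(C_0G^{-\gamma}+C'q(G)\big).$$
Since $u\le1$, we have $G_0\le1$, and so $R^{-p}\le1/K$. For large $K$ it follows that $d\le1/2$ on $[G_0,\infty)$, and
$$\int_T^\infty d(G(t))\,dt\le2\int_{G_0}^\infty d(G)\,\frac{dG}G\le\frac CK\le\varepsilon.$$
Thus $G\ge(1-\varepsilon)G_0e^{t-T}$. Finally, $-\mathcal Lw/w\ge C'R^{-p}q(G)$, so Lemma 2.4 gives $u\ge F_M(w)$. ∎

Call $u$ *ignited* if $u\ge F(\min\{1,ae^t\phi\})$ for some $a>0$ and all large $t$.

**Lemma 4.3.** There are $t_*,R_*,K_*,c_*>0$, depending only on $m,p,N,f$, with the following property. Suppose that $u(\cdot,T)\ge K_*R^{-\beta}$ on $\overline B_R$ for some $R\ge R_*$ and some good $T\ge t_*$. Then
$$u\ge F\big(\min\{1,c_*R^{-\beta}e^{t-T}\psi(x/R)\}\big)\qquad(t\ge T). \tag{4.2}$$
In particular, $u$ is ignited.

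*Proof.* For $|x|\ge1$, define $\zeta^m=(y+y^{1+\sigma})/2$. Then $\zeta=1$ on $|x|=1$, and $2^{-1/m}\psi\le\zeta\le\psi$. By (4.1), $\mathcal D\zeta\ge c_0|x|^{-\mu}\ge c_0\zeta$ for some $c_0>0$.

Let $c_1=\min\{2^{-1/m},1/\psi(0)\}$, and define $K_*$ by $(c_1K_*)^\gamma=K(\frac12,1)$. The function $z=K_*R^{-\beta}\zeta(x/R)$ satisfies $\mathcal Dz\ge c_0K_*^{-\gamma}z$. On $\{z>u(\cdot,T)\}$, (2.4) gives
$$\mathcal Du\le\Big(\frac1{e^{\gamma t_*}-1}+C_fK_*R_*^{-\beta}\Big)z<\mathcal Dz,$$
provided that $t_*$ and $R_*$ are large.

By Lemma 2.1(b), $u(\cdot,T)\ge z$ for $|x|\ge R$. Hence $u(x,T)\ge c_1K_*R^{-\beta}\psi(x/R)$ on $\mathbb R^N$, and Lemma 4.2 applies. ∎

Suppose that $u$ is not ignited. Lemmas 4.3 and 4.1(a) give
$$u(x,t)\le K_*(|x|-2R_0)^{-\beta}\qquad(|x|\ge R_*+2R_0,\ t\ge t_*), \tag{4.3}$$
first at good times, and then at all times by continuity in $L^1$. With Lemma 4.1(b) for $t\le t_*$, this yields $u\le C|x|^{-\beta}$ for all $t\ge0$. By Lemma 4.1(c), $u$ is then extinct or confined.

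The three alternatives in Theorem 2 are mutually exclusive. It remains to prove that every ignited solution satisfies (1.2).

### 4.2. Persistence of the tail amplitude

Put
$$Y(x,t)=e^{-t}|x|^\mu u(x,t),\qquad \ell(t)=e^{t/(\mu-\beta)}.$$
Then $\ell(t)^{\mu-N}=e^{\gamma t}$. At $|x|\approx\ell(t)$, far ahead of the front, diffusion and growth act on the same time scale.

**Lemma 4.4.** Given $a>0$, $\varepsilon\in(0,1)$ and $M\ge1$, there is $\vartheta>0$ such that the following hold whenever $2R_0\le R\le\vartheta\ell(T)$.

(a) If $Y(\cdot,T)\ge a$ on $\{|x|\ge R\}$, then $u\ge F(\min\{M,(1-\varepsilon)ae^t\phi\})$ for all large $t$.

(b) If $Y(\cdot,T)\le a$ on $\{|x|\ge R\}$, then $Y\le(1+\varepsilon)a$ for $|x|\ge2R$ and $t\ge T$.

*Proof.* (a) Put $R_1=2\psi(0)^{1/\mu}R$ and $G_0=ae^TR_1^{-\mu}$. By Lemma 4.1(a),
$$u(x,T)\ge ae^T\min\{(2R)^{-\mu},|x|^{-\mu}\}\ge G_0\psi(x/R_1).$$
Moreover, $G_0^\gamma R_1^p=a^\gamma(\ell(T)/R_1)^{\mu-N}\ge K(\varepsilon,M)$ if $\vartheta$ is small. Apply Lemma 4.2.

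(b) Choose a smooth $\bar\psi\ge r^{-\mu}$ on $[1,\infty)$ with $\bar\psi'<0$, $\bar\psi=r^{-\mu}$ for $r\ge2$, and $a\bar\psi(1)\ge R_0^\mu$. Then $\mathcal D\bar\psi\le C\bar\psi$. The function
$$w=e^tg(t)R^{-\mu}\bar\psi(|x|/R),\qquad g^\gamma=a^\gamma+CR^{\mu-N}(e^{-\gamma T}-e^{-\gamma t}),$$
satisfies $\mathcal Lw\ge0$ for $|x|>R$ and $t>T$. It dominates $u$ at $t=T$, and on $|x|=R$ by Lemma 4.1(b). Hence $u\le w$. Since $g^\gamma\le a^\gamma+C\vartheta^{\mu-N}$, the claim follows for small $\vartheta$. ∎

Let $u$ be ignited, and define
$$A_-=\liminf_{t\to\infty}\ \inf_{|x|\ge\ell(t)/t}Y,\qquad A_+=\limsup_{t\to\infty}\ \sup_{|x|\ge\ell(t)/t}Y.$$
In this region $e^t|x|^{-\mu}\le t^\mu\ell(t)^{-\beta}\to0$. So a bound $u\ge F(\min\{1,ae^t\phi\})$ for large $t$ implies $A_-\ge a$. In particular,
$$0<A_-\le A_+\le R_0^\mu.$$

Apply Lemma 4.4 with $R=\ell(T)/T$ and $T$ large. It shows that (L) holds with $A=A_-$ and that (U) holds with $A=A_+$. By Proposition 2.5, it suffices to prove $A_-=A_+$.

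### 4.3. A Hopf lemma at infinity

The following barrier carries a gain on an annulus out to $|x|=\infty$, that is, to $y=0$.

**Lemma 4.5.** Let $0<\alpha_0\le\alpha_1$ and $c_2=\alpha_0\sigma(\sigma+1)/(4\gamma)$. Let $0<y_1<y_2$ with $y_2^\sigma\le c_2$. There is $\Theta\in C^2((0,y_2]\times[0,2/\gamma])$ such that:

1. $\Theta/y$, $\Theta_y$ and $\Theta_\tau/y$ are bounded;
2. $\Theta_\tau\le\alpha y^{2-\sigma}\Theta_{yy}$ for every $\alpha\in[\alpha_0,\alpha_1]$;
3. $\Theta(y_2,\tau)=0$, and $\Theta(y,0)\le0$ for $y\le y_1$;
4. $\Theta\ge c_2y$ for $y\le y_1$ and $\tau\ge1/(2\gamma)$.

*Proof.* Take $y_1<y_1'<y_2'<y_2$. Take a smooth cutoff $\chi_1$ equal to $1$ for $y\le y_1'$ and to $0$ for $y\ge y_2'$. Let $b(y)=\big((y-y_1)(y_2-y)\big)_+^3$, and set
$$\Theta=\chi_1(y)\,y\,(y^\sigma-y_2^\sigma+4\gamma c_2\tau)+\Lambda_1e^{-\Lambda\tau}b(y).$$
Properties 1, 3 and 4 are immediate.

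Since $y^{2-\sigma}(y^{1+\sigma})''=\sigma(\sigma+1)y$, the first term satisfies property 2 outside $[y_1',y_2']$. Its defect on that interval is bounded. Since $b''\ge0$ near $y_1$ and $y_2$, a large $\Lambda$ gives $\alpha y^{2-\sigma}b''+\Lambda b\ge b$ for all $\alpha\in[\alpha_0,\alpha_1]$. A large $\Lambda_1$ then absorbs the defect. ∎

**Proof that $A_-=A_+$.** Suppose that $d:=(A_+-A_-)/4>0$.

*Step 1: the equation in the variable $y$.* In this proof $y=|\xi|^{-\nu}$, where $\xi$ is a rescaled space variable. For $v(\xi,\tau)=aZ(y,\tau)^{1/m}$, formula (4.1) gives
$$v_\tau-\mathcal Dv=\frac amZ^{1/m-1}\big(Z_\tau-\alpha y^{2-\sigma}Z_{yy}\big),\qquad \alpha=(1-\gamma)\nu^pa^{-\gamma}(Z/y)^{1-1/m}Z_y^{p-2}. \tag{4.4}$$
Fix $\alpha_0,\alpha_1>0$ so that $\alpha\in[\alpha_0,\alpha_1]$ whenever $a\in[A_-/2,2A_+]$ and $Z/y,\,Z_y\in[\frac12,2]$. Fix $r_*$ with $(r_*/2)^{-\nu\sigma}\le c_2$.

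*Step 2: a gain on an annulus.* Along a sequence $T\to\infty$, the value $Y(r_*\ell(T)e_1,T)$ stays on one side of the midpoint $A_-+2d=A_+-2d$.

If it stays above, Lemma 4.1(a) gives
$$Y(\ell(T)\xi,T)\ge(A_-+2d)(|\xi|/r_*)^\mu\quad\text{for }|\xi|\le r_*-2R_0/\ell(T).$$
If it stays below, the reverse inequality holds for $|\xi|\ge r_*+2R_0/\ell(T)$. So there are fixed radii $r_*/2\le r_1<r_2$ such that, for all large $T$ in the sequence, one of the following holds on $r_1\le|\xi|\le r_2$:
$$(+)\quad Y(\ell(T)\xi,T)\ge A_-+d,\qquad\qquad(-)\quad Y(\ell(T)\xi,T)\le A_+-d.$$

Take $\Theta$ from Lemma 4.5 with $y_1=r_2^{-\nu}$ and $y_2=r_1^{-\nu}$. Fix $\delta>0$ so small that both functions $Z=y\pm\delta\Theta$ satisfy
$$Z/y,\ Z_y\in[\tfrac12,2],\qquad |(Z/y)^{1/m}-1|\le d/A_+. \tag{4.5}$$

*Step 3: case $(+)$.* Choose constants in the following order, all independently of $T$.

- Choose $a_1$ and $\varepsilon$ with $A_-<(1-\varepsilon)a_1<a_1<A_-(1+\delta c_2)^{1/m}$.
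- Take $\vartheta$ from Lemma 4.4 for $a_1$, $\varepsilon$ and $M=1$.
- Choose $S$ with $e^{-\gamma S}\le\frac12$ and $r_2\le\vartheta\ell(S)$.
- Choose $a\in[A_-/2,A_-)$ and $\eta\in(0,\frac12]$ with $ae^{-\eta S}(1+\delta c_2)^{1/m}\ge a_1$.

Let $\tau(s)=\int_0^se^{-\gamma(1-\eta)s'}ds'$. Then $\tau\le2/\gamma$ and $\tau(S)\ge1/(2\gamma)$. By (4.4), the function
$$w(\xi,s)=a\,e^{(1-\eta)s}\big(y+\delta\Theta(y,\tau(s))\big)^{1/m}$$
satisfies $w_s-\mathcal Dw\le(1-\eta)w$ for $|\xi|>r_1$ and $0<s<S$.

With $\ell=\ell(T)$, put $\underline u=\ell^{-\beta}w(x/\ell,t-T)$. It satisfies the same inequality, and it tends to zero uniformly as $T\to\infty$. Hence $\mathcal N\underline u\le0$ for large $T$. Moreover,
$$e^{-t}|x|^\mu\underline u=ae^{-\eta(t-T)}(1+\delta\Theta/y)^{1/m}.$$

For large $T$, the definition of $A_-$ gives $Y\ge a$ on $\{|x|\ge r_1\ell\}\times[T,T+S]$. By property 3, $(+)$ and (4.5), we have $\underline u\le u$ on the parabolic boundary of this set. Comparison and property 4 give
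$$Y(x,T+S)\ge a_1\qquad\text{for }|x|\ge r_2\ell(T).$$
Since $r_2\ell(T)\le\vartheta\ell(T+S)$, Lemma 4.4(a) yields $A_-\ge(1-\varepsilon)a_1>A_-$. This is a contradiction.

*Step 4: case $(-)$.* Choose $a_1$ and $\varepsilon$ with
$$A_+(1-\delta c_2)^{1/m}<a_1<(1+\varepsilon)a_1<A_+.$$
Choose $\vartheta$ and $S$ as before. Then choose $a\in(A_+,2A_+]$ with $a(1-\delta c_2)^{1/m}\le a_1$.

Use the construction of Step 3 with $\eta=0$ and with $y-\delta\Theta$ in place of $y+\delta\Theta$. It gives a function $\overline u$ with $\mathcal L\overline u\ge0$. For large $T$, $\overline u\ge u$ on the parabolic boundary, by the definition of $A_+$, property 3, $(-)$ and (4.5).

Hence $Y(x,T+S)\le a_1$ for $|x|\ge r_2\ell(T)$. Lemma 4.4(b) yields $A_+\le(1+\varepsilon)a_1<A_+$, again a contradiction. Theorem 2 is proved. ∎

## 5. Proof of Theorem 3

**Proposition 5.1.** Let $u,\tilde u$ be solutions with compactly supported data satisfying $\tilde u_0(x)\ge u_0(x/k_0)$ for some $k_0>1$. If $u$ does not become extinct, then $\tilde u$ spreads.

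*Proof.* Suppose that $\tilde u$ does not spread. By Section 4, $\tilde u\le C|x|^{-\beta}$ for all $t$.

Call a triple $(\lambda,k,s)$ *attained* if, for some $t$,
$$\tilde u(x,t)\ge\lambda u(x/k,s)\quad\text{for all }x.$$
By Lemma 4.1(c), $\sup_x|x|^\beta u(x,s)\ge\kappa_0^{1/\gamma}$ for all $s$. Therefore
$$\lambda k^\beta\ \text{ is bounded over all attained triples.} \tag{5.1}$$

By (2.2) with $\lambda\equiv1$, we have $\tilde u(x,t)\ge u(x/k_0,t/k_0^p)$. So $(1,k_0,s)$ is attained for every $s$, and $u\le C|x|^{-\beta}$. We contradict (5.1) in each of two cases.

*Case 1: $\|u(s)\|_\infty\to0$.* Let $\Lambda>1$. Choose $s_0$ so that, for $s\ge s_0$, we have $\Lambda u\le1$ and
$$\frac{f(\Lambda u)}{\Lambda u}\ge\frac{1+k_0^{-p}}2.$$
In (2.2), take $k=k_0$ and start from $(\lambda,s)=(1,s_0)$. Let $\lambda'/\lambda=(1-k_0^{-p})/2$ until $\lambda=\Lambda$. Then
$$\mathcal Nz\le z\big[\lambda'/\lambda+k_0^{-p}-f(z)/z\big]\le0.$$
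So $(\Lambda,k_0,s)$ is attained for some $s$. Since $\Lambda$ is arbitrary, this contradicts (5.1).

*Case 2: $\limsup_{s\to\infty}\|u(s)\|_\infty>0$.* By Lemma 2.3, there are $\delta,\eta>0$ and good times $2\le s_n\to\infty$ with $|\{u(\cdot,s_n)>\delta\}|\ge\eta$. These sets lie in a fixed ball. By (H) and (2.3), for each $R$ we have $u\ge c_R>0$ on $B_R\times[s_n-1,s_n]$. By (C), the functions $\ln u(\cdot,s_n)$ are equicontinuous on compact sets.

Fix $\theta\in(0,1)$ with $\theta^{2\gamma}k_0^p>1$. We claim that, for some $k_1\in(1,2]$,
$$u(x,s_n)\ge\theta\,u(x/k_1,s_n)\qquad\text{for all }x\text{ and }n. \tag{5.2}$$

At time $s_n$, (2.4) and $u^\gamma\le C|x|^{-p}$ give $\mathcal Du\le C'|x|^{-p}u^{1-\gamma}$. By (2.1), for a large $a$ every positive multiple $z$ of $|x|^{-a}$ satisfies $\mathcal Dz\ge C'|x|^{-p}z^{1-\gamma}$. Lemma 2.1(b) gives
$$u(x,s_n)\ge(r/|x|)^a\min_{|x'|=r}u(x',s_n)\qquad(|x|\ge r>0).$$
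For $|x|>4R_0$, take $r=|x|/k_1-2R_0$ and apply Lemma 4.1(a):
$$u(x,s_n)\ge\Big(\frac1{k_1}-\frac{2R_0}{|x|}\Big)^au(x/k_1,s_n).$$
This proves (5.2) outside a fixed ball, for all $k_1$ close to $1$. Inside that ball, equicontinuity gives (5.2) for $k_1$ closer still to $1$. The claim follows.

Now let $k\ge k_0$ and $\lambda\in[\theta^2,\theta]$. Since $f(u)\le f(\lambda u)/\lambda$ and $z\le\theta$, formula (2.2) gives
$$\mathcal Nz\le z\Big[\frac{\lambda'}\lambda-\big(1-k_0^{-p}\theta^{-2\gamma}\big)\frac{f(\theta)}\theta\Big].$$
So $z$ remains a subsolution if $\lambda$ increases slowly from $\theta^2$ to $\theta$ and then stays constant.

Consequently, if $(\theta^2,k,s)$ is attained, then $(\theta,k,s_n)$ is attained for all large $n$. By (5.2), $(\theta^2,kk_1,s_n)$ is then attained too. Starting from $k_0$, we find that for every $j$ some triple $(\theta^2,k_0k_1^j,s)$ is attained. This contradicts (5.1). ∎

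**Proof of Theorem 3.** If $(LR_0)^p<\kappa_0$, then $u^L$ becomes extinct by Lemma 4.1(c).

Fix a nondegenerate compact interval $I\subset(0,T^*(u^1))$. For $L\ge1$, formula (2.2) and comparison give
$$u^L(x,L^pt)\ge u^1(x/L,t)\ge c>0\qquad(|x|\le L,\ t\in I).$$
So for large $L$, Lemma 4.3 applies with $R=L$, and $u^L$ spreads.

It follows that
$$L_*:=\inf\{L:u^L\text{ does not become extinct}\}\in(0,\infty).$$
Extinction holds for $L<L_*$ by definition. Spreading holds for $L>L_*$ by Proposition 5.1.

By Lemma 2.1, $u^L(t)\to u^{L_*}(t)$ in $L^1$ as $L\to L_*$, uniformly for bounded $t$. For $L<L_*$, the bound (4.3) holds with $L_*R_0$ in place of $R_0$. It passes to the limit, so $u^{L_*}$ does not spread.

Suppose that $u^{L_*}$ vanishes for $t\ge T-2$. Then Lemma 2.3 gives $\|u^L(T)\|_\infty\to0$ as $L\downarrow L_*$. By Lemma 4.1(b) and $\mu>\beta$, also $\sup_x|x|^\beta u^L(x,T)\to0$. Lemma 4.1(c) then gives extinction for some $L>L_*$, which is false. Hence $u^{L_*}$ is confined. ∎

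**Remark.** Unlike in Theorem 1, the amplitude in Theorem 2 does depend on the datum. Take $u_0=1_{B_1}$ and $L_0>L_*$. Comparison with translates of $u^{L_0}$ gives $u^L\ge c>0$ on $B_{L-L_0}\times[t_*,t_*+1]$. By (4.2), the amplitude of $u^L$ is at least $c'L^{\mu-\beta}$ for large $L$.

## Appendix. Proof of Proposition 2.2

Uniqueness follows from Lemma 2.1.

*Approximation.* Let $\varepsilon_n=n^{-N-\beta}$. Choose smooth data $u_{0,n}$ on $B_n$, equal to $\varepsilon_n$ near $\partial B_n$, with
$$\varepsilon_n\le u_{0,n}\le\min\{1,C'|x|^{-\beta}\},\qquad \|u_{0,n}-u_0\|_{L^1(B_n)}\to0.$$
Extend $f$ by zero. Let $b$ be an increasing bi-Lipschitz function on $\mathbb R$, equal to $V^{1/m}$ on $[\varepsilon_n^m,1]$. Consider
$$b(V)_t=\Delta_pV+f(b(V))\ \text{ in }B_n,\qquad V=\varepsilon_n^m\ \text{ on }\partial B_n,\qquad V(0)=u_{0,n}^m.$$
The standard implicit time discretization gives a solution $V\in L^\infty(0,T;W^{1,p})$ with $V_t\in L^2$. Testing with $(V-1)_+$ and $(\varepsilon_n^m-V)_+$ shows that $u_n=b(V)$ lies in $[\varepsilon_n,1]$. So $\mathcal Nu_n=0$, and Lemma 2.1 applies to $u_n$. By (2.1) and comparison, $u_n\le Ce^{Ct}|x|^{-\beta}$.

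*Monotonicity.* For $\epsilon\in(0,1)$, and as long as $\epsilon e^{\gamma t}<1$, define
$$\lambda^\gamma=1-\epsilon e^{\gamma t},\qquad e^{\gamma s}-1=\lambda^{-\gamma}(e^{\gamma t}-1).$$
Then $s(0)=0$, $s'=\lambda^{-\gamma}$ and $\lambda'=\lambda-\lambda^{1-\gamma}$. Use (2.2) with $k=1$, together with $f(\lambda u)\ge\lambda f(u)$ and $f(u)\le u$. This shows that $\lambda u_n(x,s(t))$ is a subsolution, so it lies below $u_n(x,t)$. For fixed $t>0$, varying $\epsilon$ produces every $s>t$. This proves (2.3) for $u_n$.

*Estimates.* Test the equation with $S_\varepsilon(V-\varepsilon_n^m)$, with $V-\varepsilon_n^m$, and with $tV_t$. For $t\le T$ this gives, uniformly in $n$,
$$\int u_n(t)\le e^t\int u_{0,n},$$
$$\int\frac{u_n^{m+1}(t)}{m+1}+\int_0^t\!\!\int|\nabla u_n^m|^p\le\int\frac{u_{0,n}^{m+1}}{m+1}+C_Tt,$$
$$\int_0^T\!\!\int t\,\big|\partial_tu_n^{(m+1)/2}\big|^2\le C_T.$$
Thus $u_n^{m+1}$ is bounded in $W^{1,1}_{loc}$, and a subsequence of $u_n$ converges a.e. The limit $u$ inherits these estimates, the pointwise bound, and (2.3).

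*Time regularity.* For a.e. $x$, the function $u^{(m+1)/2}(x,\cdot)$ is locally absolutely continuous on $(0,\infty)$. So $u(x,\cdot)$ is continuous, and locally absolutely continuous where it is positive. By (2.3), it has locally bounded variation and its positivity set is an interval. Hence $u(x,\cdot)$ is locally absolutely continuous.

For $t\ge\tau>0$, (2.3) gives $u_t\le K_\tau u$, and so $|u_t|\le2K_\tau u-u_t$. Therefore $u_t\in L^1(\mathbb R^N\times(\tau,T))$.

*The equation.* Let $X$ be the weak $L^{p'}_{loc}$ limit of the fluxes, so that $u_t=\operatorname{div}X+f(u)$. Take $0\le\varphi\in C_c^\infty(\mathbb R^N\times(0,\infty))$. Test the $n$-th equation with $\varphi u_n^m$ and the limit equation with $\varphi u^m$. This gives
$$\iint\varphi|\nabla u_n^m|^p\to\iint\varphi\,X\cdot\nabla u^m.$$
Minty's monotonicity argument yields $X=|\nabla u^m|^{p-2}\nabla u^m$.

*The initial datum.* The flux bound gives $u(t)\to u_0$ in distributions as $t\to0$. The second estimate upgrades this to convergence in $L^{m+1}$, and the first upgrades it to convergence in $L^1$. ∎
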